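\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kb}{\bar{k}}

\begin{document}
\title{Neumaier's $\mu$-bound for co-edge-regular graphs\\ with smallest eigenvalue at least $-m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neumaier proved in 1979 that $\mu\le m^3(2m-3)$ for every primitive strongly regular graph with smallest eigenvalue $-m$. For co-edge-regular graphs, in which adjacent vertices may have any number of common neighbors, Yang and Koolen obtained a bound on $\mu$ from Ramsey's theorem. We show that Neumaier's inequality itself holds for every co-edge-regular graph with smallest eigenvalue at least $-m$ whose complement has valency greater than $(m-1)^2$, where $m\ge2$ is real. Only strongly regular graphs attain it. Examples show that the leading coefficient $2$ cannot be lowered, and that $(m-1)^2$ cannot be replaced by $\frac12(m-1)^2$.
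\end{abstract}

{\bf AMS 2020 MSC:} 05C50, 05E30

\section{Introduction}

Our subject is the number of common neighbors of two nonadjacent vertices in a regular graph whose smallest eigenvalue is bounded from below (definitions are given in Section~\ref{prelim}). For strongly regular graphs there is the following classical result, known as the $\mu$-bound.

\begin{thm}[Neumaier {\cite[Theorem 3.1]{Neu}}]\label{neumaier}
Let $m\ge2$ be an integer, and let $\Gamma$ be a primitive strongly regular graph with smallest eigenvalue $-m$. Then $\mu\le m^3(2m-3)$.
\end{thm}

Neumaier derived this from the Krein condition and the absolute bound, so his proof depends on the association scheme of $\Gamma$. The statement, however, makes sense for all co-edge-regular graphs. These form a much larger class. They may have arbitrarily many distinct eigenvalues, and even those with four eigenvalues have unbounded coherent rank \cite{DGK}. Using Hoffman graphs and Ramsey's theorem, Yang and Koolen showed that $\mu$ is still bounded in terms of $m$, unless the graph is almost complete.

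\begin{thm}[Yang and Koolen \cite{YK}, cf.\ {\cite[Theorem 1.3]{KGYY}}]\label{yk}
For every real $m\ge2$ there is a number $M(m)$ with the following property. If $\Gamma$ is a connected co-edge-regular graph with parameters $(v,k,\mu)$ and smallest eigenvalue at least $-m$, then $\mu\le M(m)$ or $v-k-1\le\frac14(m-1)^2+1$.
\end{thm}

This leaves open how large $\mu$ can actually be, and in particular whether strong regularity is needed for Neumaier's bound. We show that it is not.

\begin{thm}\label{main}
Let $m\ge2$ be a real number, and let $\Gamma$ be a co-edge-regular graph with parameters $(v,k,\mu)$ and smallest eigenvalue at least $-m$. If $v-k-1>(m-1)^2$, then
\[
\mu\le m^3(2m-3).
\]
If equality holds, then $\Gamma$ is strongly regular, with $v=(2m-1)^2(2m^2-2m-1)$ and $k=2m^3(2m-3)$.
\end{thm}

Equality holds for the Schl\"afli graph ($m=2$) and for the complement of the McLaughlin graph ($m=3$). There are also infinitely many graphs which satisfy the hypotheses and have $\mu=2(m-1)^4$, so the bound is asymptotically exact. Our condition on $v-k-1$ is stronger than the one in Theorem~\ref{yk}. Some such change is unavoidable, since $\mu$ can have order $m^6$ when $v-k-1=\frac12(m-1)^2+1$. Both Theorem~\ref{neumaier} and Theorem~\ref{yk} follow quickly from Theorem~\ref{main}.

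The proof runs as follows. From the adjacency matrix $A$ we form a positive semidefinite matrix $Y=A+mI-pJ$ with zero row sums, and we introduce a number $s\ge0$ which measures how far $Y$ is from a multiple of a projection. Since $\mu$ is constant, the Hadamard product $Y^2\circ Y$ is a linear combination of $I$, $Y$, $Y^2$ and $J$. We use this twice. First, it lets us estimate $\mu$ and $\tr Y^3$ by the expressions they would have in a strongly regular graph, with errors controlled by $s$. Second, it gives a form of the absolute bound in which eigenvectors are counted with weights, so that a large number of small eigenvalues does no harm. We then check that the errors are outweighed by what is gained when $s>0$.

The Krein condition and the absolute bound, on which our inequalities are modeled, go back to Scott \cite{Scott} and to Delsarte, Goethals and Seidel \cite{DGS}, and the idea of playing one against the other is Neumaier's. Hadamard products have been applied to the eigenvalues of general graphs by R\"aty, Sudakov and Tomon \cite{RST} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. The latter authors use the identity $A\circ A=A$ to prove, among other things, that a graph on $v$ vertices with smallest eigenvalue at least $-v^{1/4-\varepsilon}$ differs in $o(v^2)$ edges from a disjoint union of cliques. That statement involves the same exponent as Theorem~\ref{main}, but it is asymptotic and concerns dense graphs. For more background we refer to the survey \cite{KCY}.

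Section~\ref{prelim} contains the definitions and two general lemmas. In Section~\ref{ineq} we establish our versions of the Krein condition and the absolute bound, and in Section~\ref{proof} we deduce Theorem~\ref{main} from them. Section~\ref{compare} gives the examples and the relation to the two earlier theorems. Two applications are recorded in Appendix~\ref{app}.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple. Eigenvalues of a graph always refer to its adjacency matrix and are counted with multiplicity. We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector.

\subsection{Co-edge-regular graphs}

Let $\Gamma$ be a $k$-regular graph on $v$ vertices. It is \emph{co-edge-regular} with parameters $(v,k,\mu)$ if any two distinct nonadjacent vertices have exactly $\mu$ common neighbors. It is \emph{edge-regular} with parameters $(v,k,\lambda)$ if any two adjacent vertices have exactly $\lambda$ common neighbors. A graph with both properties is \emph{strongly regular}, and it is then called \emph{primitive} if both the graph and its complement are connected.

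The complement of $\Gamma$ is regular with valency $\kb=v-k-1$. If $\Gamma$ has smallest eigenvalue at least $-m$, then its complement has second largest eigenvalue at most $m-1$, and conversely.

\subsection{Positive semidefinite matrices}

We denote the entrywise (Hadamard) product of matrices or vectors by $\circ$. By the Schur product theorem, the Hadamard product of two positive semidefinite matrices is positive semidefinite. For symmetric matrices $B$ and $C$, the sum of row $x$ of $B\circ C$ equals $(BC)_{xx}$.

The next lemma is a form of Ky Fan's maximum principle. It will replace the comparison of ranks in the usual proof of the absolute bound.

\begin{lem}\label{fan}
Let $g_1,\dots,g_n$ be real vectors with $\sum_i g_ig_i^T=\kappa I+B$, where $\kappa\ge0$ and $B$ is positive semidefinite. Then, for all $\omega_1,\dots,\omega_n\in[0,1]$,
\[
\sum_i\omega_i\|g_i\|^2\le\kappa\sum_i\omega_i+\tr B .
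\]
\end{lem}

\begin{proof}
The Gram matrix $G$ of $g_1,\dots,g_n$ has the same nonzero eigenvalues as $\kappa I+B$. The spectral decomposition therefore gives $G-\kappa I=G_+-G_-$, where $G_+$ and $G_-$ are positive semidefinite and $\tr G_+=\tr B$. Hence $\omega_i(\|g_i\|^2-\kappa)\le\omega_i(G_+)_{ii}\le (G_+)_{ii}$, and we sum over $i$.
\end{proof}

\subsection{Regular graphs with small second largest eigenvalue}

For graphs which are nearly complete we will apply the following lemma to the complement. Its proof is an instance of the linear programming method of Nozaki \cite{Noz}; general bounds of this type are given in \cite{CKNV}.

\begin{lem}\label{lp}
Let $\tau\ge1$, and let $\Delta$ be a $q$-regular graph on $v$ vertices with second largest eigenvalue at most $\tau$. If $q>\tau^2$, then
\[
v\le2(\tau+1)^2\max\Big\{\tau^2,\ \frac{q-\tau}{\tau}\Big\}.
\]
\end{lem}

\begin{proof}
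Let $B$ be the adjacency matrix of $\Delta$, and put $z=q/\tau$, so that $z>\tau\ge1$. The polynomial $P(x)=(x-\tau)(x+z)^2(x+q)$ is nonpositive on $[-q,\tau]$. Therefore
\[
\tr P(B)\le P(q)=2q\tau(z-1)z^2(\tau+1)^2 .
\]
Apart from its linear term, $P(x)$ equals
\[
x^4+(2z-\tau+q)x^3+(z^2-2q+2qz-q\tau)x^2-q^2z .
\]
Counting closed walks gives $\tr B=0$, $\tr B^2=vq$, $\tr B^3\ge0$ and $\tr B^4\ge vq(2q-1)$. It follows that
\[
\tr P(B)\ge vq\big(z^2-1+q(z-\tau)\big)\ge vqz\big(z-1+\tau(z-\tau)\big).
\]
Comparing the two estimates, we obtain
\[
v\big(z-1+\tau(z-\tau)\big)\le2(\tau+1)^2\,\tau z(z-1).
\]
Finally,
\[
\tau z(z-1)=\tau^2(z-1)+(z-1)\,\tau(z-\tau)\le\max\{\tau^2,z-1\}\big(z-1+\tau(z-\tau)\big),
\]
and $z-1=(q-\tau)/\tau$.
\end{proof}

\section{A Krein condition and an absolute bound for co-edge-regular graphs}\label{ineq}

In this section and the next, $\Gamma$ satisfies the hypotheses of Theorem~\ref{main} and has adjacency matrix $A$. We put
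\[
\tau=m-1,\qquad p=\frac{k+m}{v},\qquad t=\frac{p}{1-p},\qquad a=m-p .
\]
Since $\kb>\tau^2\ge\tau$, we have
\begin{equation}\label{covalency}
v(1-p)=\kb-\tau>0,
\end{equation}
and so $0<p<1$. The matrix
\[
Y=A+mI-pJ
\]
is positive semidefinite and satisfies $Y\one=0$. Its entries are $a$ on the diagonal, $1-p$ at adjacent pairs, and $-p$ at nonadjacent pairs. (Here and below, a pair consists of two distinct vertices.) In particular, $Y-(1-p)J$ vanishes at adjacent pairs and has diagonal entries $\tau$. Consequently,
\begin{equation}\label{support}
C\circ Y=\tau cI+(1-p)C
\end{equation}
for every matrix $C$ which vanishes at nonadjacent pairs and has all diagonal entries equal to $c$.

Let $\theta>0$ be the largest eigenvalue of $Y$, and let $e$ be a corresponding eigenvector; note that $Je=0$. We define
\[
h=m\tau+vp(1-p),\qquad \ell=\frac h\theta,\qquad s=a-\ell,\qquad R=\theta Y-Y^2 .
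\]
The matrix $R$ is positive semidefinite, and $Re=R\one=0$.

Our first lemma uses only the regularity of $\Gamma$. Part (ii) is the Krein condition.

\begin{lem}\label{krein}
The following hold.
\begin{enumerate}
\item[(i)] Every diagonal entry of $Y^2$ equals $h$, and every diagonal entry of $R$ equals $\theta s$.
\item[(ii)] $(2p-1)\theta\le m\tau$.
\item[(iii)] $s\ge0$ and $\theta>\tau$. If $s=0$, then $R=0$ and $\Gamma$ is strongly regular.
\end{enumerate}
\end{lem}

\begin{proof}
A comparison of entries shows that
\[
Y\circ Y=m\tau I+(1-2p)Y+p(1-p)J .
\]
Taking row sums gives $(Y^2)_{xx}=h$, and then $R_{xx}=\theta a-h=\theta s$. The positive semidefinite matrix $Y\circ Y$ has eigenvalue $m\tau+(1-2p)\theta$ on $e$, which proves (ii).

As $R$ is positive semidefinite, we have $s\ge0$, and hence $\theta\ge h/a>m\tau/m=\tau$. If $s=0$, then $R$ has zero diagonal, so $R=0$. In that case $A^2$ is a linear combination of $I$, $A$ and $J$, and $\Gamma$ is strongly regular.
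\end{proof}

We now bring in the parameter $\mu$. Since $Y^2=(A+mI)^2-p^2vJ$, the entry of $Y^2$ at any nonadjacent pair is $\mu-p^2v$. Thus the entry of $R$ at any such pair is $-\gamma$, where
\[
\gamma=\mu+p\theta-p^2v .
\]
The next lemma shows that $\gamma$ is controlled by $s$. Put
\[
\gamma_0=\frac{\tau\theta s}{\theta-\tau}\ge0,\qquad D=\tau\theta s+\kb\gamma .
\]

\begin{lem}\label{gamma}
We have $\gamma\le\gamma_0<m\tau$ and
\begin{equation}\label{mu}
\mu=t\big(\theta(\tau-s)-m\tau\big)+\gamma .
\end{equation}
Moreover, every diagonal entry of $Y^3$ equals $\theta h-D$.
\end{lem}

\begin{proof}
Applying \eqref{support} to $C=R+\gamma J$ gives
\begin{equation}\label{RY}
R\circ Y=\tau(\theta s+\gamma)I+(1-p)(R+\gamma J)-\gamma Y .
\end{equation}
The left-hand side is positive semidefinite, and the right-hand side has eigenvalue $\tau(\theta s+\gamma)-\gamma\theta$ on $e$. Hence $\gamma(\theta-\tau)\le\tau\theta s$, that is, $\gamma\le\gamma_0$. The inequality $\gamma_0<m\tau$ is equivalent to $\theta(m-s)>m\tau$. This holds because $\theta(m-s)=h+p\theta$ and $h>m\tau$.

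Next, $p^2v=t(h-m\tau)$ and $p\theta=t(1-p)\theta$. As $h-(1-p)\theta=\theta(\tau-s)$, the equation $\mu=p^2v-p\theta+\gamma$ becomes \eqref{mu}.

Finally, taking row sums in \eqref{RY} and using \eqref{covalency}, we find
\[
\theta h-(Y^3)_{xx}=(RY)_{xx}=\tau(\theta s+\gamma)+(\kb-\tau)\gamma=D .\qedhere
\]
\end{proof}

We turn to the matrix $Y^2$, and put
\[
\nu=p^2v-\mu=p\theta-\gamma,\qquad w=h+\nu .
\]

\begin{lem}\label{square}
We have $\nu>0$, $D\le\gamma_0w/p$, and
\begin{equation}\label{identity}
Y^2\circ Y+\nu Y=\tau wI+(1-p)(Y^2+\nu J).
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{identity} is \eqref{support} for $C=Y^2+\nu J$. Its row sums give $(Y^3)_{xx}=\tau h+\kb\nu$. On the other hand, $Y_{xx}(Y^3)_{xx}\ge((Y^2)_{xx})^2$ by the Cauchy--Schwarz inequality, so $(Y^3)_{xx}\ge h^2/a>\tau h$. Therefore $\nu>0$.

By Lemma~\ref{gamma} and \eqref{covalency},
\[
D\le\gamma_0(\theta-\tau+\kb)=\gamma_0\big(\theta+v(1-p)\big)=\frac{\gamma_0}{p}(p\theta+h-m\tau)\le\frac{\gamma_0w}{p},
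\]
where the last step uses $\gamma<m\tau$.
\end{proof}

The following lemma is our absolute bound. When $s=0$, it says that $v\le\frac12f(f+3)$, where $f=va/\theta$ is the rank of $Y$.

\begin{lem}\label{absolute}
We have
\[
\theta(\tau-s)\le\frac{\ell\gamma_0}{p}+\frac\tau2\Big(\frac{va^2}{\theta}+2a+\ell\Big).
\]
\end{lem}

\begin{proof}
Write $Y=\sum_i\eta_ie_ie_i^T$, where the vectors $e_i$ are orthonormal and $0<\eta_i\le\theta$. Consider the vectors
\[
g_{ij}=\sqrt{\eta_i\eta_j(\eta_i+\eta_j)}\;e_i\circ e_j\quad(i<j),\qquad
g_{ii}=\eta_i^{3/2}\,e_i\circ e_i,\qquad g_i=\sqrt{\nu\eta_i}\;e_i .
\]
Give $g_{ij}$ the weight $\eta_i\eta_j/\theta^2$ for $i\le j$, and give $g_i$ the weight $\eta_i/\theta$. All weights lie in $[0,1]$. Let $g$ run over this family of vectors, and let $\omega(g)$ denote its weight. Then
\[
\sum_g gg^T=Y^2\circ Y+\nu Y,\qquad
\sum_g\omega(g)\,gg^T=\frac{Y^3\circ Y^2}{\theta^2}+\frac{\nu Y^2}{\theta}.
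\]
Taking the trace of the second equation, and using Lemmas~\ref{krein}(i) and~\ref{gamma}, we get
\[
\sum_g\omega(g)\|g\|^2=\frac{v(\theta h-D)h}{\theta^2}+\frac{v\nu h}{\theta}=v\ell\Big(w-\frac D\theta\Big).
\]
Since $\tr Y=va$ and $\tr Y^2=v\theta\ell$, we also have
\[
\sum_g\omega(g)=\frac{(\tr Y)^2+\tr Y^2}{2\theta^2}+\frac{\tr Y}{\theta}
=\frac{v}{2\theta}\Big(\frac{va^2}{\theta}+2a+\ell\Big).
\]
By Lemma~\ref{square}, we may apply Lemma~\ref{fan} with $\kappa=\tau w$ and $B=(1-p)(Y^2+\nu J)$. Here $\tr B=(1-p)vw$, so
\[
v\ell\Big(w-\frac D\theta\Big)\le\frac{\tau vw}{2\theta}\Big(\frac{va^2}{\theta}+2a+\ell\Big)+(1-p)vw .
\]
Multiply by $\theta/(vw)$. The lemma follows, because $\ell-(1-p)=\tau-s$ and $D/w\le\gamma_0/p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We keep the notation of Section~\ref{ineq} and write $\mu^*=m^3(2m-3)$. The proof splits according to the density of $\Gamma$. In Theorem~\ref{sparse} we treat the case $t\tau\le m$ by means of the absolute bound. In Theorem~\ref{dense} we treat the case $t\tau>m$ by means of the Krein condition and Lemma~\ref{lp}. In both cases we use the following consequence of Lemma~\ref{gamma}:
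\begin{equation}\label{large}
\text{if }\mu\ge\mu^*,\text{ then }\quad t\tau(\theta-m)>\mu^*-m\tau>0 .
\end{equation}

\begin{thm}\label{sparse}
Suppose that $t\tau\le m$ and $\mu\ge\mu^*$. Then $\mu=\mu^*$, $s=0$ and $t\tau=m$.
\end{thm}

\begin{proof}
From \eqref{large} and $t\tau\le m$ we obtain $\theta>m^2(2m-3)+1$. Since
\[
m^2(2m-3)+1-5\tau=(m-1)(m-2)(2m+3)\ge0,
\]
we have $\theta>5\tau$, and hence $\gamma_0\le\frac54\tau s$.

Put $b=a/(1-p)=m+\tau t$, so that $2<b\le2m$. By the definition of $h$ and Lemma~\ref{krein}(ii),
\[
\frac v\theta=\frac{\ell-m\tau/\theta}{p(1-p)}\le\frac{\ell+1-2p}{p(1-p)} .
\]
We insert this in Lemma~\ref{absolute}, multiply by $t$, and use \eqref{mu} and $\gamma\le\gamma_0$. As $\ell=m-p-s$, the result is
\[
\mu\le\gamma_0\Big(1+\frac{\ell}{1-p}\Big)+\frac\tau2\Big(b^2(m+1-3p-s)+t(m-3p-s)\Big).
\]
Here $0<\ell/(1-p)\le b-s$. Discarding the term $-\frac12\tau ts$, we arrive at
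\begin{equation}\label{step}
\frac\mu\tau\le\frac12\Big(b^2(m+1-3p)+t(m-3p)\Big)+s\Big(\frac54(1+b-s)-\frac{b^2}2\Big).
\end{equation}

Consider the first term on the right. From $pt=t-p$ we get
\[
b^2(1-p)=(m-p)(m+\tau t)=m^2+\tau^2t-p,\qquad t(m-3p)=(m-3)t+3p .
\]
Since $m+1-3p=m-2+3(1-p)$, this term equals
\[
F(t)=\frac12\Big((m-2)(m+\tau t)^2+m(3m-5)t+3m^2\Big).
\]
Substitution gives $\tau F(m/\tau)=\mu^*$. Also $m(3m-5)-2\tau=(3m-1)(m-2)\ge0$, and therefore
\[
F(m/\tau)-F(t)\ge\tau\Big(\frac m\tau-t\Big)=2m-b .
\]

For the second term in \eqref{step}, note that $\frac54(1+b)-\frac12b^2<4-b$, because $2b^2-9b+11$ has no real root. So this term is at most $s(4-b-s)$. Altogether,
\begin{equation}\label{final}
0\le\frac{\mu-\mu^*}{\tau}\le s(4-b-s)-(2m-b).
\end{equation}
If $b<4$, then $s(4-b-s)\le\frac14(4-b)^2<4-b\le2m-b$, which contradicts \eqref{final}. Thus $b\ge4$, and the right-hand side of \eqref{final} is at most $-s^2-(2m-b)$. It follows that $s=0$, $b=2m$ and $\mu=\mu^*$.
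\end{proof}

\begin{thm}\label{dense}
If $t\tau>m$, then $\mu<\mu^*$.
\end{thm}

\begin{proof}
Suppose that $\mu\ge\mu^*$. As $\mu^*\ge2m^2>m\tau+\tau^2$, it follows from \eqref{large} that $t(\theta-\tau)>\tau$. Hence $\gamma\le\gamma_0\le t\theta s$, and \eqref{mu} gives $\mu\le t\tau(\theta-m)$.

We have $t>1$ and $2p-1=(t-1)/(t+1)$. Thus Lemma~\ref{krein}(ii) says that $\theta\le m\tau(t+1)/(t-1)$, and so
\[
m^3(2m-3)\le\mu\le\frac{m\tau t\big((m-2)t+m\big)}{t-1}.
\]
The inequality between the two outer terms is equivalent to
\[
(\tau t-m)\big((m-2)t-m(2m-3)\big)\ge0 .
\]
The first factor is positive. Therefore $m>2$ and
\[
1+t\ge\frac{2m^2-2m-2}{m-2}>\frac{2m^2}{m-1}.
\]
By \eqref{covalency}, this means that $v=(1+t)(\kb-\tau)>2m^2(\kb-\tau)/\tau$. Lemma~\ref{lp}, applied to the complement of $\Gamma$, now forces
\[
v\le2m^2\tau^2=\mu^*-m^2(m-2)\le\mu,
\]
which is impossible.
\end{proof}

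\begin{proof}[Proof of Theorem \ref{main}]
Theorems~\ref{sparse} and~\ref{dense} show that $\mu\le\mu^*$. Suppose that equality holds. Then $s=0$ and $t\tau=m$. By Lemma~\ref{krein}(iii), $\Gamma$ is strongly regular and $R=0$, so $\gamma=0$. Equation \eqref{mu} becomes $\mu^*=m(\theta-m)$, whence $\theta=m\tau(2m-1)$. Furthermore $p=m/(2m-1)$ and $h=\theta a=2m^2\tau^2$. We conclude that
\[
v=\frac{h-m\tau}{p(1-p)}=(2m-1)^2(2m^2-2m-1),\qquad k=pv-m=2m^3(2m-3).\qedhere
\]
\end{proof}

\begin{rem}
\begin{enumerate}
\item The full strength of the hypothesis $\kb>(m-1)^2$ is used only in the last step of Theorem~\ref{dense}. Everything before that step needs only $\kb>m-1$.
\item Koolen, Gebremichel, Yang and Yang \cite{KGYY} observed that Theorem~\ref{yk} also holds for sesqui-regular graphs, in which only the pairs at distance two are required to have $\mu$ common neighbors. Our proof needs this for all nonadjacent pairs, and we do not know whether Theorem~\ref{main} extends to sesqui-regular graphs of diameter at least three. Nor does it address their question whether, for integral $m$ and sufficiently large $k$, the bound on $\mu$ can be lowered to $m^2$.
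\end{enumerate}
\end{rem}

\section{Comparison with the theorems of Neumaier and of Yang and Koolen}\label{compare}

We first deduce the two earlier theorems from Theorem~\ref{main}. In both cases only the range $\kb\le(m-1)^2$ remains to be considered.

If $\Gamma$ is a primitive strongly regular graph, then its complement has diameter two. Hence $\mu<v\le\kb^2+1\le(m-1)^4+1\le m^3(2m-3)$, which gives Theorem~\ref{neumaier}.

If $\frac14(m-1)^2+1<\kb\le(m-1)^2$, then the complement of $\Gamma$ is a $\kb$-regular graph with second largest eigenvalue at most $m-1<2\sqrt{\kb-1}$. By the Alon--Boppana theorem \cite{Nilli}, there are only finitely many such graphs for each of the finitely many values of $\kb$. This gives Theorem~\ref{yk} without the use of Ramsey's theorem.

We next show how little Theorem~\ref{main} can be improved. Let $\Delta$ be a triangle-free $q$-regular graph on $v$ vertices with second largest eigenvalue $m-1$. Its complement is co-edge-regular with $\mu=v-2q$, with $\kb=q$, and with smallest eigenvalue $-m$. We consider three choices of $\Delta$.

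(1) Let $\Delta$ be the incidence graph of a projective plane of prime power order $n$. Then $v=2(n^2+n+1)$, $q=n+1$ and $m-1=\sqrt n$, so
\[
\kb=(m-1)^2+1,\qquad \mu=2(m-1)^4 .
\]
Thus the leading term $2m^4$ in Theorem~\ref{main} is best possible.

(2) Let $\Delta$ be the incidence graph of a generalized quadrangle of order $(n,n)$, where $n$ is a prime power. Then $v=2(n+1)(n^2+1)$, $q=n+1$ and $m-1=\sqrt{2n}$, so
\[
\kb=\tfrac12(m-1)^2+1,\qquad \mu=2n^2(n+1)>\tfrac14(m-1)^6 .
\]
Thus no bound of order $m^4$ holds under the weaker hypothesis $\kb>\frac12(m-1)^2$. Taking $n$ to be an odd power of $2$ shows that this is so even for integral $m$.

(3) Let $\Delta$ be a cycle of length $n\ge6$. Then $m=1+2\cos(2\pi/n)\in[2,3)$, and we have $\kb=2>\frac14(m-1)^2+1$ and $\mu=n-4$. Thus the function $M(m)$ of Theorem~\ref{yk} is necessarily unbounded on the interval $[2,3)$.

\appendix
\section{Appendix: Applications to edge-regular and distance-regular graphs}\label{app}

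The complement of an edge-regular graph with parameters $(v,k,\lambda)$ is co-edge-regular with $\mu=v-2k+\lambda$. So Theorem~\ref{main} can be read as a bound on the order of an edge-regular graph.

\begin{cor}
Let $\tau\ge1$, and let $\Delta$ be an edge-regular graph with parameters $(v,k,\lambda)$ and second largest eigenvalue at most $\tau$. If $k>\tau^2$, then
\[
v\le2k-\lambda+(\tau+1)^3(2\tau-1),
\]
and equality implies that $\Delta$ is strongly regular.
\end{cor}

Co-edge-regular graphs also occur as local graphs of distance-regular graphs. We use the notation of \cite{BCN}. A \emph{$\mu$-graph} is the subgraph induced on the common neighbors of two vertices at distance two.

\begin{cor}
Let $\Gamma$ be a distance-regular graph with diameter at least $4$ and second largest eigenvalue $\theta_1$, and put $\beta=\max\{1,\,b_1/(\theta_1+1)\}$. If all $\mu$-graphs of $\Gamma$ are regular with valency $\mu'$, then $\mu'\le(\beta+1)^3(2\beta-1)$.
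\end{cor}

\begin{proof}
If $b_1=1$, then $c_2=1$ because $c_2\le b_1$ (see \cite[Proposition 4.1.6]{BCN}), and so $\mu'=0$. Assume that $b_1\ge2$. Each local graph is co-edge-regular with parameters $(k,a_1,\mu')$, and its complement has valency $b_1$. By a theorem of Terwilliger (see \cite[Theorem 4.4.3]{BCN}), its smallest eigenvalue is at least $-1-b_1/(\theta_1+1)\ge-1-\beta$.

The closed neighborhoods of two vertices at distance $4$ are disjoint, and no edge joins them. Each contains a star $K_{1,k}$, so $\theta_1\ge\sqrt k$ by interlacing. Hence $(\theta_1+1)^2>b_1$, and therefore $b_1>\beta^2$. We may now apply Theorem~\ref{main} to a local graph, with $m=\beta+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CKNV} S.~M. Cioab\u{a}, J.~H. Koolen, H.~Nozaki and J.~R. Vermette, Maximizing the order of a regular graph of given valency and second eigenvalue, \emph{SIAM J. Discrete Math.} 30 (2016), 1509--1525.

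\bibitem{DGK} E.~R. van Dam, H.-J. Ge and J.~H. Koolen, Co-edge-regular graphs with four eigenvalues and unbounded coherent rank, arXiv:2606.19981.

\bibitem{DGS} P.~Delsarte, J.~M. Goethals and J.~J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{JMTZ} Z.~Jin, A.~Milojevi\'c, I.~Tomon and S.~Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, preprint, 2025.

\bibitem{KCY} J.~H. Koolen, M.-Y. Cao and Q.~Yang, Recent progress on graphs with fixed smallest eigenvalue, arXiv:2011.11935.

\bibitem{KGYY} J.~H. Koolen, B.~Gebremichel, J.~Y. Yang and Q.~Yang, Sesqui-regular graphs with fixed smallest eigenvalue, arXiv:1904.01274.

\bibitem{Neu} A.~Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math. (Basel)} 33 (1979), 392--400.

\bibitem{Nilli} A.~Nilli, On the second eigenvalue of a graph, \emph{Discrete Math.} 91 (1991), 207--210.

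\bibitem{Noz} H.~Nozaki, Linear programming bounds for regular graphs, \emph{Graphs Combin.} 31 (2015), 1973--1984.

\bibitem{RST} E.~R\"aty, B.~Sudakov and I.~Tomon, Positive discrepancy, MaxCut, and eigenvalues of graphs, preprint, 2023.

\bibitem{Scott} L.~L. Scott, A condition on Higman's parameters, \emph{Notices Amer. Math. Soc.} 20 (1973), A-97.

\bibitem{YK} J.~Y. Yang and J.~H. Koolen, On the order of regular graphs with fixed second largest eigenvalue, \emph{Linear Algebra Appl.} 610 (2021), 29--39.

\end{thebibliography}
\end{document}
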